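# Exact sum rules and a Rydberg series for the ghost amplitude mode of a microcavity polariton condensate

Claude

*Autonomous unpublished manuscript*

**An exciton-polariton condensate emits faint light below its own frequency, at the mirror image of the upper polariton. This ghost of the Higgs amplitude mode has been attributed to quantum depletion on the basis of linearized and random-phase calculations, which leave its intensity model dependent and do not account for a second observed peak. Here we derive the ghost emission from exact sum rules. We prove that an equilibrium cavity condensate with finite static susceptibilities must emit at a finite distance below the condensate line, whatever its interactions, density or temperature, and we give a sharp lower bound in terms of thermodynamic quantities. When a single amplitude mode is bright, the blueshift fixes its ghost intensity with no adjustable parameter. For a dilute electron-hole-photon condensate we show, to all orders in the Coulomb interaction, that the ghost spectrum is the mirrored absorption spectrum times a factor that is analytic across the band edge. Except at isolated detunings, it contains an infinite Rydberg series joined to a continuum. We obtain this spectrum in closed form at large photonic detuning.**

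## I. INTRODUCTION

The breaking of a continuous symmetry guarantees a gapless phase mode, but gives no comparable guarantee for the amplitude mode. Gapped amplitude oscillations occur in superconductors, magnets and lattice gases [1–3], yet a weakly interacting one-component Bose gas has none. Where the mode exists, its spectral weight is usually computed approximately and one model at a time.

In a condensate that radiates, part of this weight appears as light. Interactions admix pairs of excitations into the ground state [4], so a departing photon can leave an excitation behind and emerge below the condensate energy. This ghost emission has been seen for the phase mode of exciton-polariton condensates [5]. The same systems possess a gapped mode that descends from the upper polariton [6,7], and the ghost of a higher polariton branch has been detected under resonant pumping [8].

Steger *et al.* [9] observed two ghost peaks from an unperturbed, trapped condensate. The first, GP$_1$, lies 15–20 meV below the condensate and was identified as the amplitude mode driven by quantum fluctuations. The identification rests on the linearized two-component Gross-Pitaevskii equation and on a random-phase calculation [10] with a contact interaction and one adjusted rate. The second peak, GP$_2$, lies 25–30 meV below the condensate. It was tentatively assigned to excited excitons and the electron-hole continuum, but no theory of it was given.

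Related theories of the spectrum are also linearized or of random-phase type [6,11,12]. Hu *et al.* [13] went beyond the Born approximation for structureless excitons and derived exact Tan relations, which concern large momenta. Internal pair excitations, including a Rydberg-like series, have been found in random-phase treatments of Coulomb condensates without photons [14,15]. To our knowledge, none of these works shows that the gapped ghost must survive in the exact many-body state, or gives its Coulomb structure beyond mean-field theory.

## II. A LOWER BOUND ON THE GHOST BRANCH EMISSION

Here we show that gapped ghost emission follows from two facts: the condensate is compressible, and photons interact only through matter. Setting $\hbar=k_B=1$, we consider

$$H=\omega_c\,a^\dagger a+a^\dagger B+B^\dagger a+H_m ,\tag{1}$$

where $a$ is the cavity mode that holds the condensate. We require only that $B$ and $H_m$ commute with $a$ and $a^\dagger$, and that $H$ conserve the total excitation number $N$. Thus $H_m$ may contain Coulomb forces, disorder, phonons, a trap and other cavity modes, and $B$ may be saturable.

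We take the Gibbs state, at a temperature $T\ge0$, of

$$K=H-\mu N-j\sqrt{\mathcal A}\,(a+a^\dagger),$$

and send first the size $\mathcal A$ to infinity and then the symmetry-breaking field $j$ to $0^+$. Let $p_i$ be the Gibbs weights and $\omega_{fi}=K_f-K_i$. For $\omega>0$, the normal and ghost spectral functions are

$$\begin{aligned}A(\omega)&=\sum_{i,f}(p_i-p_f)\,|\langle f|a^\dagger|i\rangle|^2\,\delta(\omega-\omega_{fi}),\\ G(\omega)&=\sum_{i,f}(p_i-p_f)\,|\langle f|a|i\rangle|^2\,\delta(\omega-\omega_{fi}).\end{aligned}$$

The function $A$ is the net absorption at energy $\mu+\omega$. The photoluminescence at $\mu-\omega$ is $[1+n_B(\omega)]G(\omega)$, where $n_B$ is the Bose function. Hence $G$ is the spontaneous part of the ghost emission.

Write $n=\langle N\rangle/\mathcal A$ and $a_0=\langle a\rangle/\sqrt{\mathcal A}$, so that $n_c=a_0^2$ is the density of condensed photons. We assume that $a_0$ has a positive finite limit, and that $\partial n/\partial\mu$, $\partial a_0/\partial\mu$ and $\partial a_0/\partial j$ have finite limits. Define

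$$d=\omega_c-\mu,\qquad b=n_c\frac{\partial\mu}{\partial n},\qquad \chi=\left(\frac{\partial a_0}{\partial j}\right)_{n}.\tag{2}$$

At low density, $b$ is the photon fraction times the blueshift that the condensate induces on itself.

In Appendix A we prove that $2b\le d$ and that, for every $\epsilon>0$ with $\epsilon^2\chi<2b$,

$$\int_\epsilon^\infty d\omega\,\omega\sqrt{A(\omega)G(\omega)}\;\ge\;\frac b2-\frac{\epsilon^2\chi}{4},\tag{3}$$

$$\int_\epsilon^\infty d\omega\,\omega\,G(\omega)\;\ge\;\frac14\left(\sqrt{d-\epsilon^2\chi}-\sqrt{d-2b}\right)^2 .\tag{4}$$

The left sides denote lower limits of their finite-size values. A line with weights $A_f$ and $G_f$ contributes $\omega_f\sqrt{A_fG_f}$ to Eq. (3). The proof uses moment inequalities of the kind developed for Bose fluids by Wagner and Stringari [16,17].

Since $\epsilon$ stays fixed as the limits are taken, Eq. (4) concerns light at a finite distance from the condensate line. Equation (3) adds that ghost light must appear at the mirror image of frequencies where the system absorbs. If the upper polariton is the only such frequency, its ghost cannot be absent. Both bounds become equalities as $\epsilon\to0$ in the two-component Gross-Pitaevskii model, at every density and detuning (Appendix B), so their limiting values cannot be improved.

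For orientation, take that model at resonance with the Rabi coupling $g_R=7$ meV of Ref. [9] and a self-induced blueshift of 0.5 meV. To leading order in the blueshift, $\epsilon$ may then be as large as 3.7 meV. This exceeds the 3 meV range of the trap levels in that experiment.

Finite $\chi$ is the natural condition for a trap with discrete photon modes. In an unbounded planar cavity, pairs of phonons make $\chi$ diverge [18]. Appendix A gives the form that the bounds then take.

## III. INTENSITY OF THE GHOST AMPLITUDE MODE

At zero temperature there is a companion equality that holds at every particle number. Let $|N\rangle$ be the ground state of $H$ with $N$ excitations and energy $\mathcal E_N$. For the states $|f\rangle$ with $N-1$ excitations and energy $\mathcal E_{N-1}+\omega_f$, define absorption and emission amplitudes

$$u_f=\langle f|a^\dagger|N-2\rangle,\qquad v_f=\langle f|a|N\rangle .$$

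By Eq. (1), $[H,a]=-\omega_ca-B$ commutes with $a$. Therefore $2aHa-a^2H-Ha^2=0$. We take the matrix element of this identity between $\langle N-2|$ and $|N\rangle$ and separate the ground state $f=0$, which gives

$$\sum_{f\ne0}(2\omega_f-U)\,u_f^*v_f=U\,u_0^*v_0,\qquad U=\mathcal E_N-2\mathcal E_{N-1}+\mathcal E_{N-2}.\tag{5}$$

A one-component gas escapes this constraint because its field interacts with itself.

Here $|u_0v_0|$ is the number of photons in the condensate line and $U$ is the discrete form of $\partial\mu/\partial N$, so the right side is the finite-size form of $b$. Suppose a single state of excitation energy $\Delta$ carries the sum, with weights $A_1=|u_1|^2$ and $G_1=|v_1|^2$. Then

$$G_1=\frac{U^2|u_0v_0|^2}{(2\Delta-U)^2A_1}\;\longrightarrow\;\frac{b^2}{4\Delta^2A_1},\tag{6}$$

where the second form applies to a large system. If other lines contribute, Eq. (5) shows that $\Delta\sqrt{A_1G_1}$ differs from $b/2$ in that limit by at most their summed $\omega_f\sqrt{A_fG_f}$. This error can be read from the spectra.

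The single-state condition is exact for two polaritons in any uniform model of photons and $1s$ excitons, because the upper polariton is the only bright excited state at zero momentum. Let $C^2$ and $X^2$ be the photon and exciton fractions of the lower polariton, and let $\mu_b$ be the self-induced blueshift. At low density $A_1=X^2$, $\Delta=g_R/XC$ and $b=C^2\mu_b$, so

$$G_1=C^6\left(\frac{\mu_b}{2g_R}\right)^2 .\tag{7}$$

This holds to all orders in the exciton interaction, and for any division of the blueshift between Coulomb scattering and saturation.

For $\mu_b=0.5$ meV at resonance, Eq. (7) gives $G_1\approx1.6\times10^{-4}$ photons. A static reservoir shifts the levels but does not contribute to $\mu_b$, so a calibrated measurement of $G_1$ isolates the polariton-polariton interaction.

The trend with detuning depends on what is held fixed. The calculation of Ref. [9] fixed the photon density and found GP$_1$ strongest at resonance. At fixed small $\mu_b$, Eq. (7) makes it five times stronger at a detuning of $-15$ meV.

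## IV. QUANTUM DEPLETION INTO THE RYDBERG SERIES

The sum rules do not say how the ghost weight is shared among several lines. To address GP$_2$, we take $H_m$ to describe spin-polarized electrons and holes in a plane, with parabolic bands, arbitrary masses and the full Coulomb interaction. We keep one cavity mode and set

$$B=-\frac{g}{\sqrt{\mathcal A}}\sum_{\mathbf k}p_{\mathbf k},$$

where $p_{\mathbf k}$ removes an electron of momentum $\mathbf k$ and a hole of momentum $-\mathbf k$.

Energies are measured from the band edge in units of the exciton binding energy $E_B$, and lengths in units of the exciton radius. One pair then has the Hamiltonian $h=-\nabla^2-1/r$, and $g_R^2=2g^2/\pi$. We write $\Omega=g\sqrt{n_c}$.

We assume a stable dilute condensate at $T=0$. In particular $2\mu<E_{XX}$, where $E_{XX}$ is the bottom of the spectrum of the two-electron, two-hole Hamiltonian $H_4$. This inequality is automatic if co-polarized excitons do not bind.

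At vanishing density, $\mu$ is the lower polariton energy and the absorption is known [19,20]. It is $A(\omega)=-\pi^{-1}\mathrm{Im}\,D(\mu+\omega+i0)$, with

$$\begin{aligned}D^{-1}(E)&=E-\mu+g^2[\Pi(E)-\Pi(\mu)],\\ \Pi(E)&=-\frac1{2\pi}\left[\ln\sqrt{-E}+\psi\!\left(\frac12-\frac1{2\sqrt{-E}}\right)\right]+\text{const},\end{aligned}\tag{8}$$

where $\psi$ is the digamma function.

The ghost first appears at order $n^2$, when two polaritons collide, one photon escapes and one excitation remains. This is the condensate counterpart of the P band of bulk semiconductors [21]. It involves three radial pair wave functions,

$$(h-E_i)\lambda_i=\delta(\mathbf r),\qquad E_0=\mu,\quad E_\pm=\mu\pm\omega .$$

The functions $\lambda_0$ and $\lambda_-$ decay at infinity, while $\lambda_+$ is fixed by $(\lambda_+-\lambda_0)_{r\to0}=-\omega/g^2$.

Appendix C shows that, at order $n^2$ and to all orders in the Coulomb interaction,

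$$G(\omega)=\rho(\omega)^2A(\omega),\qquad \rho(\omega)=\Omega^2g^2D(\mu-\omega)\,M(\omega),\tag{9}$$

$$\begin{aligned}M&=2\langle\lambda_0\lambda_-|h-\mu|\lambda_0\lambda_+\rangle-\big(V_{12}\,\lambda_-\!\otimes\lambda_+,\,\Psi\big),\\ \Psi&=(H_4-2\mu)^{-1}(1-P_h)\,V_{12}\,\lambda_0\otimes\lambda_0 .\end{aligned}\tag{10}$$

Products such as $\lambda_0\lambda_-$ are taken in momentum space. The operator $V_{12}$ is the Coulomb interaction between two pairs, $P_h$ exchanges the holes, and the round bracket integrates over the three relative coordinates. The first term of $M$ contains saturation and exchange, as in a mean-field treatment. The second contains all four-body correlations and has the structure familiar from third-order nonlinear optics [22,23].

Although $\Psi$ is not known in closed form, it decays exponentially when charge is separated. Appendix D uses this to prove that $\rho$ is real analytic for

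$$\mu+\omega>-\left(\tfrac12E_{XX}-\mu\right).\tag{11}$$

This range contains the band edge $\omega_g=-\mu$ and the whole continuum. Within it, all singular structure of the ghost spectrum is inherited from the absorption, as in Watson's treatment of final-state interactions [24].

Appendix E shows that $\rho(\omega_g)\ne0$ except possibly at isolated detunings. The condensate therefore emits an infinite Rydberg series of ghost lines. For large $l$, their positions and weights are

$$\omega_l=\omega_g-\frac1{4\nu_l^2},\qquad G_l\simeq\frac{G(\omega_g+0)}{2\nu_l^3},\qquad \nu_l=l+\text{const}+o(1).\tag{12}$$

Their mean spectral density joins the continuum without a step.

At large photonic detuning the form factor can be evaluated. With $\eta=\sqrt{E_B/\omega_g}\to0$ at fixed $g$,

$$\rho=\frac{\Omega^2}{\omega^2}\left[1+\pi(\sqrt2-1)\,\eta+O(\eta^2)\right]\tag{13}$$

on all discrete lines and at the edge. In the continuum, at bounded $\omega/\omega_g$, the bracket is $1+O(\eta)$. Restoring units, the leading term is a ghost counterpart of the Elliott formula [25]:

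$$G(\omega)\simeq\frac{g_R^2\Omega^4}{\omega^6}\left[\sum_{l\ge1}\frac{\delta\!\left(\omega-\omega_g+\frac{E_B}{(2l-1)^2}\right)}{(2l-1)^3}+\frac{\theta(\omega-\omega_g)}{4E_B\left(1+e^{-\pi\sqrt{E_B/(\omega-\omega_g)}}\right)}\right].\tag{14}$$

The term $l=1$ is GP$_1$. The remaining terms form one asymmetric feature that begins at the $2s$ line. The factor $\omega^{-6}$ halves the continuum within $0.12\,\omega_g$ of the edge, so an absorption step is mirrored into an emission peak.

For $E_B=10$ meV and a detuning of $-15$ meV, this feature lies about 27 meV below the condensate, in the range reported for GP$_2$. This supports the assignment suggested in Ref. [9]. However, $\eta$ is 0.6–0.8 in that experiment. Equations (9)–(12) do not require small $\eta$, but Eq. (14) is only a qualitative guide there. A quantitative intensity would require a numerical evaluation of Eq. (10), which we have not attempted.

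## V. CONCLUSIONS

Gapped ghost emission is an exact consequence of a finite compressibility and a linear light-matter coupling. It obeys a sharp lower bound at any density and temperature. When one amplitude mode is bright, its ghost intensity measures the self-induced blueshift.

With Coulomb interactions, the amplitude mode is the first member of an infinite series of ghost lines. In a dilute condensate, the higher members and the continuum mirror the absorption spectrum through an analytic form factor. At large detuning they merge into a second peak.

These results concern equilibrium and the emission of the condensed mode. They do not give linewidths, and a comparison with the angle-integrated spectra of Ref. [9] would also need the modes of finite momentum. A calibrated measurement of the condensate mode alone would test Eqs. (3) and (7) directly.

## APPENDIX A: PROOF OF THE LOWER BOUND

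We work at finite $\mathcal A$ and $j>0$. For operators $O$ and $O'$, define the positive semidefinite form

$$(O,O')=\sum_{\omega_{fi}>0}(p_i-p_f)\,\omega_{fi}\,O_{fi}^*O'_{fi},$$

with norm $\|O\|$. Subscripts $<$ and $>$ restrict the sum to $\omega_{fi}\le\epsilon$ and $\omega_{fi}>\epsilon$. Let $\sigma_O(d\omega)$ be the distribution of $\|O\|^2$ over frequency.

We use two consequences of the spectral representation. If $O^\dagger=\pm O$, then $\|O\|^2=\frac12\langle[O^\dagger,[K,O]]\rangle$. If $O$ is Hermitian, then

$$\int\omega^{-2}\sigma_O(d\omega)\le\tfrac12\chi_{OO},\tag{A1}$$

where $\chi_{OO}$ is the isothermal susceptibility. The difference between the two sides comes from the terms with $\omega_{fi}=0$ and is nonnegative.

Let $x=a^\dagger+a$ and $y=a^\dagger-a$. Since $[K,a]=-da-B+j\sqrt{\mathcal A}$, and $B$ commutes with $a$ and $a^\dagger$,

$$\|x\|^2=\|y\|^2=d.\tag{A2}$$

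We first bound the low-frequency weight of $y$ from below. With $\tilde N=N/\sqrt{\mathcal A}$, number conservation gives $[K,\tilde N]=jy$. It follows that $a_0$ is real, that $jy_{fi}=\omega_{fi}\tilde N_{fi}$, and that $\|\tilde N\|^2=ja_0$. Writing $\chi_n=\partial n/\partial\mu$ and using Eq. (A1),

$$\int\omega^{-2}\sigma_y=\frac{a_0}{j},\qquad\int\omega^{-4}\sigma_y\le\frac{\chi_n}{2j^2}.$$

By Eq. (A2), frequencies above $\epsilon$ contribute at most $d/\epsilon^2$ to the first integral. For small $j$, the Cauchy-Schwarz inequality on $(0,\epsilon]$ then gives

$$\|y\|_<^2\ge\frac{\left(\int_0^\epsilon\omega^{-2}\sigma_y\right)^2}{\int_0^\epsilon\omega^{-4}\sigma_y}\ge\frac{2(a_0-jd/\epsilon^2)^2}{\chi_n}\;\longrightarrow\;2b.\tag{A3}$$

In particular, $2b\le d$.

Next we bound the low-frequency weight of $x$ from above. The susceptibilities are $\chi_{xx}=2\,\partial a_0/\partial j$ and $\chi_{x\tilde N}=2\,\partial a_0/\partial\mu=\partial n/\partial j$. Set $\beta=\chi_{x\tilde N}/\chi_n$. The operator $x-\beta\tilde N$ has susceptibility $\chi_{xx}-\chi_{x\tilde N}^2/\chi_n=2\chi$. Equation (A1) and the triangle inequality give

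$$\|x\|_<\le\epsilon\sqrt\chi+|\beta|\sqrt{ja_0}\;\longrightarrow\;\epsilon\sqrt\chi.\tag{A4}$$

In the limit, Eqs. (A2)–(A4) imply

$$\|x\|_>^2\ge d-\epsilon^2\chi,\qquad \|y\|_>^2\le d-2b.$$

Equation (4) follows from $2\|a\|_>=\|x-y\|_>\ge\|x\|_>-\|y\|_>$. Equation (3) follows from $4\,\mathrm{Re}(a^\dagger,a)_>=\|x\|_>^2-\|y\|_>^2$, with the Cauchy-Schwarz inequality applied at each frequency.

The finiteness of $\chi$ enters only through Eq. (A4). If $\chi$ diverges, both bounds hold with $\epsilon^2\chi$ replaced by the upper limit of $\|x\|_<^2$, provided this is less than $2b$.

## APPENDIX B: EQUALITY IN THE GROSS-PITAEVSKII MODEL

Take $B=g_Rc$ and $H_m=\omega_xc^\dagger c+(U_x/2\mathcal A)c^{\dagger2}c^2$, with one bosonic exciton mode $c$ and $U_x>0$. As $\mathcal A\to\infty$, the harmonic expansion about the classical minimum becomes exact. It coincides with the zero-momentum linearized equations of Ref. [9].

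At $j\to0$, the stationary exciton and photon densities obey

$$U_xn_x=\mu-\omega_x+g_R^2/d,\qquad n_c=n_xg_R^2/d^2.\tag{B1}$$

With $w=(1,g_R/d)^T$, the stiffness matrices of the phase and amplitude quadratures are $L_-=d\,ww^T$ and $L_+=L_-+\mathrm{diag}(0,2U_xn_x)$.

The gapped mode has Bogoliubov vectors $\xi=u+v$ and $\zeta=u-v$, with $L_+\xi=\Delta\zeta$, $L_-\zeta=\Delta\xi$ and $\xi\cdot\zeta=1$. Since $L_-$ has rank one, $\xi=\sqrt{d/\Delta}\,w$, and

$$\Delta^2=d\,w^TL_+w=\Delta_0^2+2U_xn_xg_R^2/d,\qquad\Delta_0=d+g_R^2/d.$$

The photon components satisfy $\Delta\xi_c^2=d$ and $\Delta\zeta_c^2=d\Delta_0^2/\Delta^2$, and have the same sign.

Differentiating Eq. (B1) gives $\partial n/\partial\mu=\Delta^2/(U_xd^2)$. Hence $b=U_xn_xg_R^2/\Delta^2$ and $\Delta\zeta_c^2=d-2b$. With $A_1=(\xi_c+\zeta_c)^2/4$ and $G_1=(\xi_c-\zeta_c)^2/4$, we obtain

$$\Delta\sqrt{A_1G_1}=\frac b2,\qquad\Delta\,G_1=\frac14\left(\sqrt d-\sqrt{d-2b}\right)^2 .$$

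These are the right sides of Eqs. (3) and (4) as $\epsilon\to0$.

A displacement at fixed $n$ is parallel to $w$, so $\chi=(w^TL_+w)^{-1}=d/\Delta^2$.

## APPENDIX C: EMISSION FROM TWO POLARITONS

The order-$n^2$ spectrum is the spectrum of two polaritons multiplied by the number $N(N-1)/2$ of pairs. We keep short-distance cutoffs on the interactions while $\mathcal A\to\infty$ and remove them in the final expression, which Appendix D shows to be finite.

Let $\gamma=g/\sqrt{\mathcal A}$, $\Lambda_i=\sum_{\mathbf k}\lambda_i(\mathbf k)p_{\mathbf k}$ and $Q_i=a+\gamma\Lambda_i$. We use $[p_{\mathbf k},p_{\mathbf k}^\dagger]=1-n^e_{\mathbf k}-n^h_{-\mathbf k}$ and $\Pi(E_i)=\lambda_i(r=0)$ to find

$$[Q_i,H]=E_iQ_i-\left[E_i-\omega_c+g^2\Pi(E_i)\right]a+J_i.\tag{C1}$$

The remainder $J_i$ has two normal-ordered parts. One is $\gamma^2a\sum_{\mathbf k}\lambda_i(n^e_{\mathbf k}+n^h_{-\mathbf k})$. The other removes a pair with amplitude $\gamma\lambda_i$ times its Coulomb energy with the remaining charges. Both vanish on states with one excitation.

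The bright one-excitation eigenstates are thus those for which the square bracket vanishes. They are the lower polariton $CQ_0^\dagger|0\rangle$ and the excited states $|f\rangle=u_fQ_+^\dagger|0\rangle$, where $|0\rangle$ is the vacuum. Eliminating $\omega_c=\mu+g^2\Pi(\mu)$ turns the bracket into $D^{-1}(E_i)$ and gives the stated condition on $\lambda_+$.

Now take Eq. (C1) between $\langle f|$ and the two-polariton ground state $|2\rangle$, choosing $E_-=\mathcal E_2-E_+$. The terms in $Q_-$ cancel and leave the exact relation

$$v_f=D(E_-)\,\langle f|J_-|2\rangle.\tag{C2}$$

Define $|S_{ij}\rangle=[[H_m,\Lambda_i^\dagger],\Lambda_j^\dagger]|0\rangle$. This is the two-pair state with kernel $V_{12}\,\lambda_i\otimes\lambda_j$. A second commutation gives

$$J_i^\dagger Q_j^\dagger|0\rangle=[[H,Q_i^\dagger],Q_j^\dagger]|0\rangle=\gamma^2|S_{ij}\rangle+2\gamma^3a^\dagger\sum_{\mathbf k}\lambda_i\lambda_j\,p^\dagger_{\mathbf k}|0\rangle.\tag{C3}$$

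For $i=j=0$, this equals $(H-2\mu)Q_0^{\dagger2}|0\rangle$. We claim that

$$|2\rangle=\frac{C^2}{\sqrt2}\left[Q_0^{\dagger2}|0\rangle-\gamma^2(H_m-2\mu)^{-1}|S_{00}\rangle\right]+o(\mathcal A^{-1/2}).\tag{C4}$$

Acting on the bracket with $H-2\mu$ leaves two terms. One is the last term of Eq. (C3), of norm $O(\mathcal A^{-1})$. The other is $a^\dagger B$ acting on the correction. The correction has norm $O(\mathcal A^{-1/2})$ and is square integrable in the separation of the pairs. Since $B$ projects on zero relative momentum, this term is $o(\mathcal A^{-1/2})$.

The level near $2\mu$ is isolated. At large $\mathcal A$, every other state consists either of two independent excitations with at least one above the lower polariton, or of two interacting pairs. Their energies are at least $\min(\mu-1,E_{XX})>2\mu$. The small residual therefore implies Eq. (C4), and also $E_-\to\mu-\omega$.

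On this sector $J_-=O(\mathcal A^{-1/2})$, so the error in Eq. (C2) is $o(\mathcal A^{-1})$. Equations (C3) and (C4) give $\langle f|J_-|2\rangle=\sqrt2\,u_fC^2g^4M/\mathcal A$, where

$$M=2\int_{\mathbf k}\lambda_0\lambda_-\lambda_++\frac{\langle S_{-+}|\Lambda_0^{\dagger2}|0\rangle}{2\mathcal A}-\frac{\langle S_{-+}|(H_m-2\mu)^{-1}|S_{00}\rangle}{2\mathcal A}\tag{C5}$$

and $\int_{\mathbf k}=\int d^2k/(2\pi)^2$.

The second term involves only states built from the $p^\dagger_{\mathbf k}$. Projected on these states, the interaction is

$$-\frac1{\mathcal A}\sum_{\mathbf k\ne\mathbf k'}V_{\mathbf k-\mathbf k'}\left(p^\dagger_{\mathbf k}p_{\mathbf k'}+n_{\mathbf k}n_{\mathbf k'}\right),\qquad n_{\mathbf k}=p^\dagger_{\mathbf k}p_{\mathbf k},\quad V_{\mathbf q}=\frac{2\pi}q .$$

With primes denoting evaluation at $\mathbf k'$, the second term is therefore

$$\int_{\mathbf k}\int_{\mathbf k'}V_{\mathbf k-\mathbf k'}\,\lambda_0\lambda_0'\,(\lambda_--\lambda_-')(\lambda_+-\lambda_+').$$

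Because $(k^2-\mu)\lambda_0=1+\int_{\mathbf k'}V_{\mathbf k-\mathbf k'}\lambda_0'$, the first two terms of Eq. (C5) add up to the first term of Eq. (10).

In the third term, fermionic contractions produce $(1-P_e)(1-P_h)$, where $P_e$ exchanges the electrons. On a kernel symmetric in the two pairs this equals $2(1-P_h)$, which gives the second term of Eq. (10).

As a linear functional of $\lambda_+$, $M$ is rotationally invariant, so only $s$ waves contribute. Every $s$-wave eigenstate has $u_f\ne0$, because a regular radial solution that vanishes at the origin is zero. Multiplying $v_f$ by $\sqrt{N(N-1)/2}$ and using $n_c=C^2N/\mathcal A$ gives $v_f=\rho\,u_f$, which is Eq. (9).

## APPENDIX D: ANALYTICITY OF THE FORM FACTOR

Put $E=\mu+\omega$ and $\kappa=\sqrt{-\mu}$. Choose $\alpha>0$ with $\alpha^2<E_{XX}/2-\mu$. Since $E_{XX}<0$, we have $\alpha<\kappa$. We show that $M$ is analytic in the complex region $|\mathrm{Im}\sqrt E|<\alpha$, whose real points are $E>-\alpha^2$.

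In this region $\lambda_-$ is analytic in $E$, and both $\lambda_0$ and $\lambda_-$ decay faster than $e^{-\alpha'r}$ for every $\alpha'<\kappa$. The function $\lambda_+$ is fixed by data at $r=0$, so its Frobenius series is entire in $E$. All three have only a logarithmic singularity at the origin.

The coefficients of the radial equation tend to constants at large $r$. Gronwall's inequality then bounds $\lambda_+$ by a multiple of $e^{\alpha''r}$ for some $\alpha''<\alpha$, locally uniformly in $E$.

The first term of Eq. (10) equals $\int d^2r\,\lambda_+(r)\,s(r)$, where

$$s=2\lambda_0*\left[\lambda_-+(\lambda_0/r)*\lambda_--(\lambda_0*\lambda_-)/r\right]\tag{D1}$$

and $*$ denotes convolution. By Young's inequality, $e^{\alpha r}s$ is both integrable and square integrable. This term therefore converges locally uniformly and is analytic.

For the second term, let $\mathbf r_1$ and $\mathbf r_2$ be the electron-hole vectors of the two pairs, and let $\mathbf R$ be their separation. For $R<4(r_1+r_2)$, we integrate the four Coulomb terms of $V_{12}$ separately. At larger $R$, neutrality gives $|V_{12}|\le\text{const}\cdot r_1r_2/R^3$. Together these give

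$$\int d^2R\,|V_{12}|\le\text{const}\cdot(r_1+r_2).\tag{D2}$$

The two-dimensional hydrogen ground-state energy gives $1/r\le-t\nabla^2+1/t$ for every $t>0$. It follows that $\||V_{12}|^{1/2}\Phi\|\le\text{const}\cdot\|\Phi\|_{H^1}$ for any four-body function $\Phi$, where $\|\cdot\|$ is now the $L^2$ norm. Since $2\mu+2\alpha^2<E_{XX}$, it also follows that, for antisymmetric $\Phi$,

$$\langle\Phi|H_4-2\mu-2\alpha^2|\Phi\rangle\ge c\,\|\Phi\|_{H^1}^2,\qquad c>0.$$

We now apply Agmon's method [26] with the weight $F=\alpha\min(|\mathbf r_1+\mathbf r_2|,L)$. The total dipole $\mathbf r_1+\mathbf r_2$ is invariant under exchange of electrons or of holes, so $e^F$ preserves antisymmetry. In our units the reduced mass is $1/2$, so the sum over the four particles obeys $\sum_i|\nabla_iF|^2/2m_i\le2\alpha^2$. Consequently

$$\begin{aligned}c\,\|e^F\Psi\|_{H^1}^2&\le\mathrm{Re}\,\langle e^{2F}\Psi|H_4-2\mu|\Psi\rangle\\&\le\text{const}\cdot\|e^F\Psi\|_{H^1}\,\big\||V_{12}|^{1/2}e^{\alpha(r_1+r_2)}\lambda_0\otimes\lambda_0\big\| .\end{aligned}$$

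The last norm is finite by Eq. (D2). Letting $L\to\infty$ shows that $|V_{12}|^{1/2}e^{\alpha|\mathbf r_1+\mathbf r_2|}\Psi$ is square integrable.

The complementary factor in Eq. (10) is bounded in modulus by

$$|V_{12}|^{1/2}\,e^{\alpha r_1}|\lambda_-(r_1)|\,e^{-\alpha r_2}|\lambda_+(r_2)| .$$

By Eq. (D2) this is square integrable, locally uniformly in $E$. The second term of $M$ is therefore analytic as well.

Finally, $D^{-1}(\mu-\omega)\le-\omega<0$, because $\Pi$ increases below the exciton line. This proves that $\rho$ is analytic in the range (11). On any discrete line outside that range, $\lambda_+$ decays and the same estimates with $\alpha=0$ show that $M$ is finite.

The estimates persist for $\mu$ in a complex neighborhood of any real $\mu<E_{XX}/2$. Hence $M$ at $E=0$ is also real analytic in $\mu$ on that half-line.

## APPENDIX E: LARGE DETUNING AND THE BAND EDGE

Rescale lengths by $1/\kappa$ and energies by $\kappa^2$, where $\eta=1/\kappa$. Then $\mu=-1$, every Coulomb term carries a factor $\eta$, and $g^2=O(\eta^2)$. The estimates of Appendix D hold uniformly for small $\eta$. The term in $\Psi$ contains $V_{12}$ twice and is of relative order $\eta^2$.

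Write $\lambda_+=-(\omega/g^2)\varphi_E+\tilde\lambda$, where $\varphi_E$ is the regular solution with $\varphi_E(0)=1$ and $\tilde\lambda$ does not depend on $g$. Since $D(\mu-\omega)=-\omega^{-1}+O(\eta^2)$,

$$\rho/\Omega^2=\int d^2r\,\varphi_E(r)\,s(r)+O(\eta^2).\tag{E1}$$

At $\eta=0$ we have $\varphi_E=J_0(\sqrt E\,r)$ and $s(\mathbf k)=2/[(k^2+1)(k^2+1+\omega)]$. The integral is the value of $s(\mathbf k)$ at $k^2=E=\omega-1$, which is $\omega^{-2}$.

On the discrete lines and at the edge, $E=O(\eta^2)$. Then $\omega=1$ and $\varphi_E=1-\eta r$ to first order. The free functions $\lambda_0$ and $\lambda_-$ are $K_0(qr)/2\pi$ with $q=1$ and $q=\sqrt2$. They satisfy $\lambda_0*\lambda_-=\lambda_0-\lambda_-$, and

$$I_q\equiv\int d^2r\,\frac{\lambda}{r}=\frac\pi{2q},\qquad\int d^2r\,r\lambda=\frac{\pi}{2q^3}.$$

To first order, $\int d^2r\,\lambda=(1+\eta I_q)/q^2$. Equation (D1) then gives

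$$\int d^2r\,s=1+\eta\left[2I_1+I_{\sqrt2}-2(I_1-I_{\sqrt2})\right]=1+\frac{3\pi\eta}{2\sqrt2},$$

$$\eta\int d^2r\,rs=\pi\eta\left(1-\frac1{2\sqrt2}\right).$$

Their difference is $1+\pi(\sqrt2-1)\eta$, which proves Eq. (13).

In particular, $M$ at $E=0$ is nonzero at large detuning. Being analytic in $\mu$, it has only isolated zeros. The detuning is a strictly increasing function of $\mu$, so the exceptional detunings are isolated too.

We return to excitonic units. At large detuning, Eq. (8) gives $A\simeq g^2\,\mathrm{Im}\,\Pi/\pi\omega^2$, where

$$\frac{\mathrm{Im}\,\Pi(E)}{\pi}=\frac2\pi\sum_{l\ge1}\frac{\delta\!\left(E+(2l-1)^{-2}\right)}{(2l-1)^3}+\frac{\theta(E)}{2\pi\left(1+e^{-\pi/\sqrt E}\right)}.$$

Multiplying by $(\Omega/\omega)^4$ gives Eq. (14).

For Eq. (12), let the detuning be arbitrary and put $\nu=1/(2\sqrt{-E})$. The reflection formula $\psi(\frac12-\nu)=\psi(\frac12+\nu)-\pi\tan\pi\nu$ gives, near the edge,

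$$D^{-1}(E)=\tfrac12g^2(\tan\pi\nu-\tau)+O(E),$$

with a real constant $\tau$ and a remainder of bounded derivative.

The lines lie asymptotically at $\tan\pi\nu_l=\tau$. Since $dE/d\nu=1/2\nu^3$, their residues are

$$A_l\simeq\frac1{2\nu_l^3}\,\frac{2}{\pi g^2(1+\tau^2)} .$$

Just above the edge $\tan\pi\nu\to i$, so $A(\omega_g+0)=2/[\pi g^2(1+\tau^2)]$. Multiplying both by the continuous factor $\rho^2$ gives Eq. (12).
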